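\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\M}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Maxima, saddles and the prescribed Ricci curvature problem on compact homogeneous spaces}
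\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a positive-definite invariant tensor field on a compact homogeneous space $G/H$. Invariant solutions of $\Ric g=cT$ are constrained critical points of the scalar curvature. We show that a critical point at infinity, supported on a fibre $K/H$, induces a new prescribed Ricci curvature problem on the base $G/K$. This gives a condition for the existence of a global maximum that is weaker than the known ones and is sharp at infinity. For almost every $T$, it also gives Morse inequalities and a formula for the signed number of solutions. Nothing is assumed about the isotropy representation. We apply the results to Ledger--Obata spaces and generalised flag manifolds.
\end{abstract}

\section{Introduction}

The prescribed Ricci curvature problem asks which tensor fields are Ricci tensors up to a constant factor. We study it on $M=G/H$, where $G$ is a compact connected Lie group and $H<G$ is closed and connected. Let $\M$ be the set of $G$-invariant metrics on $M$. Given $T\in\M$, we seek $g\in\M$ and $c>0$ with
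\begin{align}\label{PRC}
\Ric g=cT.
\end{align}
By Myers' theorem, this requires $\pi_1(M)$ to be finite, which we assume throughout. Pulemotov~\cite{P16} observed that the solutions are, up to scaling, the critical points of the scalar curvature $S$ on
\begin{align*}
\M_T=\{g\in\M\mid\tr_gT=1\}.
\end{align*}

The functional $S$ is bounded above on $\M_T$, and it has a maximum if $H$ is maximal in $G$~\cite{P16}. For other $H$, sufficient conditions were found in~\cite{GP} and~\cite[Theorem~3.3]{P20} under restrictions on the isotropy representation. The strongest general result we know of is due to Pulemotov and Ziller~\cite{PZ1}, who removed these restrictions. For an intermediate subgroup $K$, they consider the suprema $\alpha_\fk$ and $\beta_\fk$ of $S/\tr T$ on the fibre $K/H$ and on the base $G/K$. They prove that a maximum exists if $\beta_\fk>\alpha_\fk$ for a subgroup of least dimension among those that maximise $\alpha_\fk$. In~\cite{PZ2}, they describe the divergent Palais--Smale sequences and find mountain-pass solutions on generalised Wallach spaces and on flag manifolds with three or four isotropy summands. They ask whether the graph theorem for Einstein metrics~\cite{BWZ} has an analogue for~\eqref{PRC} on general homogeneous spaces.

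Our starting point is that the restriction of $T$ is not the right tensor to put on the base. It must be corrected by a term obtained from a linear equation for 1-forms on the fibre. Theorem~\ref{thm_max} shows that a maximum exists whenever the corrected version of $\beta_\fk>\alpha_\fk$ holds. This contains the main theorem of~\cite{P20} and, for connected groups, that of~\cite{PZ1}. The threshold is sharp: if the inequality is strictly reversed, then $S$ stays below its highest level at infinity outside a compact set.

The passage to the base can be iterated. It leads to \emph{cascades}, which are chains $H=K_0<\dots<K_m=G$ with solutions on the spaces $K_i/K_{i-1}$ whose constants $c$ decrease. Solutions of~\eqref{PRC} are the cascades with $m=1$. Theorems~\ref{thm_morse} and~\ref{thm_generic} show that, for every $M$ and almost every $T$, the cascades satisfy the Morse inequalities of a contractible space. Thus problems of lower dimension determine the signed number of solutions and give lower bounds for the number of solutions of each index. This provides an answer to the question in~\cite{PZ2}.

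Section~\ref{sec_LO} treats the Ledger--Obata spaces $F^3/F$. There, Theorem~\ref{thm_max} detects every $T$ for which~\eqref{PRC} is solvable, apart from three rays, whereas the theorem of~\cite{PZ1} misses an open set. Section~\ref{sec_flag} produces saddles on flag manifolds with second Betti number one, including those with five and six summands. We do not obtain a necessary and sufficient condition on general $M$. Example~\ref{ex_G2} shows that the converse of our criterion for a maximum is false.

The use of critical points at infinity in Morse theory goes back to Bahri~\cite{Bahri}. The recursion over cascades is modelled on the Harder--Narasimhan recursion for vector bundles~\cite{AB}.

\section{Preliminaries}

Fix an $\Ad(G)$-invariant scalar product $Q$ on the Lie algebra $\fg$ of $G$. The symbols $\oplus$, $\ominus$ and $\pi$ denote $Q$-orthogonal sums, complements and projections. A group in a superscript indicates the subspace of fixed vectors. Put $\fm=\fg\ominus\fh$. Since $\pi_1(M)$ is finite, $\fg=\fh+[\fg,\fg]$, so the Killing form $B$ is negative-definite on $\fm$. We identify $g\in\M$ with a scalar product on $\fm$ and regard $g^{-1}$ as an element of $S^2\fm$. The inverses of the metrics in $\M_T$ form a bounded convex set.

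\subsection{Curvature formulas and a perturbed equation}

Let $(e_i)$ be a $Q$-orthonormal basis of $\fm$ that diagonalises $g$. Put $x_i=g(e_i,e_i)$ and $\gamma_{ikl}=Q([e_i,e_k],e_l)$. By~\cite[7.38 and 7.39]{Besse},
\begin{align}
S(g)&=-\frac12\tr_gB-\frac14\big|\pi_\fm[\cdot,\cdot]\big|_g^2=-\frac12\tr_gB-\frac14\sum_{i,k,l}\gamma_{ikl}^2\frac{x_l}{x_ix_k},\label{scal}\\
\Ric g(e_i,e_{i'})&=-\frac12B(e_i,e_{i'})+\frac14\sum_{k,l}\gamma_{ikl}\gamma_{i'kl}\frac{x_ix_{i'}-x_k^2-x_l^2}{x_kx_l}.\label{ric}
\end{align}
Squared norms of bilinear maps are always sums over ordered pairs of basis vectors. The differential of $S$ as a function of $g^{-1}$ is $\Ric g$. Hence the critical points on $\M$ of
\begin{align}\label{lagr}
S(g)-c\tr_gT+\epsilon\log\det g^{-1}
\end{align}
are the solutions of
\begin{align}\label{pert}
\Ric g+\epsilon g=cT.
\end{align}

\begin{lemma}\label{lem_apriori}
Let $g$ solve~\eqref{pert} with $\epsilon\ge0$, and let $T\le\tau Q$. Then $\epsilon g\le c\tau Q$ and $c\tau\ge c_0$, where $c_0>0$ depends only on $M$ and $Q$. Moreover, $\tr_gT([Z,\cdot],\cdot)=0$ for all $Z\in\fm^H$.
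\end{lemma}

\begin{proof}
Take $i=i'$ in~\eqref{ric} with $x_i$ maximal. Each fraction is at least $-1$, and $\sum_{k,l}\gamma_{ikl}^2\le-B(e_i,e_i)$. Thus $cT(e_i,e_i)\ge\epsilon x_i-\frac14B(e_i,e_i)$, which gives both inequalities. The last claim holds because $S$ and $\det$ in~\eqref{lagr} are invariant under $\Ad(e^{sZ})$.
\end{proof}

\subsection{Partial solutions and the induced tensor}

Let $\fk\supsetneq\fh$ be a subalgebra of $\fg$ with connected group $K$. Put $\fn=\fk\ominus\fh$ and $\fl=\fg\ominus\fk$. Denote by $\M(\fk)$ the set of $\Ad(H)$-invariant scalar products $h$ on $\fn$, and by $\M_T(\fk)$ the subset where $\tr_hT=1$. We write $S(h)$ and $\Ric h$ for the curvatures of $(K/H,h)$. For a bilinear form $\Theta$ on $\fm$ and $Z\in\fm^H$, put $\Theta_Z=\Ad(e^Z)^*\Theta$.

\begin{definition}
A \emph{partial solution} for $T$ is a pair $p=(\fk,h_p)$ with $h_p\in\M_T(\fk)$ such that
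\begin{align*}
\Ric h_p=cT|_\fn\quad\text{for some }c>0,\qquad \tr_{h_p}T([Z,\cdot],\cdot)=0\quad\text{for all }Z\in\fm^H.
\end{align*}
We call $c(p)=c=S(h_p)$ a \emph{level} of $T$. We say that $p$ is \emph{proper} if $\fk\ne\fg$.
\end{definition}

By Lemma~\ref{lem_apriori}, the partial solutions with $\fk=\fg$ are the solutions of~\eqref{PRC} in $\M_T$. In general, put
\begin{align*}
\fa=\fl^H\ominus\fl^K,\qquad \Sigma=\{x=(Z,h)\in\fa\times\M(\fk)\mid\tr_hT_Z=1\}.
\end{align*}
Then $p$ is a partial solution exactly when $x_p=(0,h_p)$ is a critical point of $x\mapsto S(h)$ on $\Sigma$ with positive value. We call $p$ \emph{non-degenerate} if the Hessian at $x_p$ is. The \emph{index} $\ind p$ is the number of its positive eigenvalues, so maxima have index~$0$.

Fix a proper partial solution $p$ of level $c$. By Myers' theorem, $K$ is compact. Let $(U_a)$ be an $h_p$-orthonormal basis of $\fn$ and $(Y_i)$ a $Q$-orthonormal basis of $\fl$. Unlabelled norms and adjoints refer to $h_p$ and $Q$. For $Z\in\fl^H$ and an $H$-equivariant linear map $L:\fn\to\fl$, define
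\begin{align*}
dZ(U)=[U,Z],\qquad dL(U,U')=[U,LU']-[U',LU]-L\pi_\fn[U,U'].
\end{align*}
Let $\mathcal C$ be the space of such maps $L$ orthogonal to every $dZ$. Composition with $K$-equivariant endomorphisms of $\fl$ preserves $\mathcal C$ and commutes with $d$.

\begin{lemma}\label{lem_bochner}
Every $L\in\mathcal C$ satisfies $\frac14|dL|^2\ge c\sum_iT(L^*Y_i,L^*Y_i)$. In particular, $d$ is injective on $\mathcal C$.
\end{lemma}

\begin{proof}
Extend $L$ to a $K$-equivariant $\fl$-valued 1-form on $K/H$. Its exterior derivative at the base point is $dL$. Its codifferential is an equivariant function orthogonal to all equivariant functions, so it vanishes. For a co-closed 1-form $\omega$ on a closed manifold, integration by parts gives Yano's formula
\begin{align*}
\int|\operatorname{skew}\nabla\omega|^2=\int\big(|\operatorname{sym}\nabla\omega|^2+\Ric(\omega,\omega)\big).
\end{align*}
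Apply it to the components of our form and sum. The resulting integrands are constant, and the one on the left is $\frac14|dL|^2$.
\end{proof}

Consequently, there is a unique $L_p\in\mathcal C$ with
\begin{align*}
\tfrac14\langle dL_p,dL\rangle=-c\sum_aT(U_a,LU_a),\qquad L\in\mathcal C.
\end{align*}
Write $\Av$ for the average over $\Ad(K)$. The \emph{induced tensor} on $G/K$ is
\begin{align}\label{induced}
T^p=\Av\Big(T|_\fl-\frac1{4c}\sum_{a,a'}Q\big(dL_p(U_a,U_{a'}),\cdot\big)^2\Big).
\end{align}

\begin{proposition}
Let $z$ be an invariant metric on $G/K$, and let $A$ be a $K$-equivariant automorphism of $\fl$ with $z(A\cdot,A\cdot)=Q$. For all $L\in\mathcal C$,
\begin{align}\label{square}
c\tr_zT+2c\sum_aT(U_a,ALU_a)+\tfrac14|dL|^2=c\tr_zT^p+\tfrac14|d(L-A^*L_p)|^2.
\end{align}
The tensor $T^p$ is positive-definite.
\end{proposition}

\begin{proof}
The middle term on the left equals $-\frac12\langle A^*dL_p,dL\rangle$, and $c\tr_zT^p=c\tr_zT-\frac14|A^*dL_p|^2$. This proves~\eqref{square}. Choose $\delta>0$ with $T\ge\delta Q$. Taking $L=A^*L_p$ and using Lemma~\ref{lem_bochner}, we get
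\begin{align*}
\tr_zT^p\ge\sum_iT(AY_i+L^*Y_i,AY_i+L^*Y_i)\ge\delta\tr_zQ.
\end{align*}
Since $T^p$ is $K$-invariant and $z$ is arbitrary, $T^p\ge\delta Q$.
\end{proof}

\subsection{Cascades and regular tensors}

The pair $(G/K,T^p)$ satisfies our standing assumptions, so the construction can be repeated.

\begin{definition}
A \emph{cascade} for $T$ is a sequence $\mathbf p=(p_1,\dots,p_m)$ with the following properties:
\begin{enumerate}
\item Each $p_i$ is a partial solution for $T^{(i-1)}$, where $T^{(0)}=T$ and $T^{(i)}=(T^{(i-1)})^{p_i}$.
\item The partial solutions $p_1,\dots,p_{m-1}$ are proper, and $p_m$ is not.
\item The levels satisfy $c(p_1)>\dots>c(p_m)$.
\end{enumerate}
Its level is $c(\mathbf p)=c(p_1)$, and its index is $\ind\mathbf p=\sum_i\ind p_i$. It is \emph{broken} if $m\ge2$.
\end{definition}

Broken cascades are found by solving problems on spaces of dimension less than $\dim M$. The next definition is by recursion on this dimension.

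\begin{definition}
The tensor $T$ is \emph{non-resonant} if there is no proper partial solution $p$ such that $c(p)$ is a level of $T^p$. It is \emph{regular} if, in addition, all its partial solutions are non-degenerate and $T^p$ is regular for every proper $p$.
\end{definition}

\section{The general results}

\subsection{Global maxima and Morse inequalities}

Let $\alpha$ be the supremum of $S(h)$ over all subalgebras $\fh\subsetneq\fk\subsetneq\fg$ and all $h\in\M_T(\fk)$. Put $\alpha=0$ if there are no such subalgebras. Adapting the terminology of~\cite{P20}, we call a proper partial solution of level $\alpha$ \emph{apical}. For a proper $p$, define
\begin{align*}
\beta(p)=\sup\{S(z)\mid z\text{ is an invariant metric on }G/K,\ \tr_zT^p=1\}.
\end{align*}

\begin{theorem}\label{thm_max}
If $\alpha>0$, then an apical partial solution exists. Moreover:
\begin{enumerate}
\item[(a)] If $\alpha=0$, or if $\beta(p)>\alpha$ for some apical $p$, then $S$ attains its supremum on $\M_T$. Every maximiser solves~\eqref{PRC} with $c>\alpha$.
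\item[(b)] If $\alpha>0$ and $\beta(p)<\alpha$ for every apical $p$, then $S<\alpha$ outside a compact subset of $\M_T$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\alpha>0$, the subalgebras used in~\cite{P20} and~\cite{PZ1} carry apical partial solutions. The hypothesis in~\cite{PZ1} is that $S(z)>\alpha\tr_zT$ for some $z$, and the one in~\cite{P20} is this inequality for $z=Q|_\fl$. By~\eqref{induced}, $\tr_zT^p\le\tr_zT$, with strict inequality unless $T(\fn,\fl)=0$. Thus both hypotheses imply $\beta(p)>\alpha$.
\end{remark}

The next theorem concerns critical points of every index.

\begin{theorem}\label{thm_morse}
A regular tensor $T$ has finitely many cascades. One of them has index $0$ and level $\sup_{\M_T}S$, and the others can be partitioned into pairs $(\mathbf p,\mathbf q)$ with
\begin{align*}
\ind\mathbf q=\ind\mathbf p+1,\qquad c(\mathbf q)\le c(\mathbf p).
\end{align*}
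In particular, the solutions $g\in\M_T$ of~\eqref{PRC} satisfy
\begin{align}\label{degree}
\sum_g(-1)^{\ind g}=1-\sum_{\mathbf p\ \mathrm{broken}}(-1)^{\ind\mathbf p}.
\end{align}
\end{theorem}

\begin{remark}
Equation~\eqref{PRC} is therefore solvable unless the broken cascades alone can be arranged in this way. For instance, if $N_i$ is the number of broken cascades of index $i$, there are at least $N_0-N_1-1$ solutions of index~$1$. This is a counterpart of the graph theorem. To deduce existence, one need not check that the solutions of~\eqref{PRC} are non-degenerate, since this condition is vacuous when there are none.
\end{remark}

\begin{theorem}\label{thm_generic}
\begin{enumerate}
\item[(a)] Almost every $T\in\M$ is regular.
\item[(b)] Suppose $T$ is non-resonant, $T_j\to T$, and $g_j\in\M_{T_j}$ solves~\eqref{PRC} for $T_j$. Then a subsequence of $(g_j)$ converges to a solution for $T$.
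\end{enumerate}
\end{theorem}

\subsection{Limits of invariant metrics}

Fix a subalgebra $\fk\supsetneq\fh$. Every $g\in\M$ can be written uniquely as
\begin{align}\label{hLb}
g^{-1}=\sum_a(U_a+LU_a)^2+b^{-1}.
\end{align}
Here $b=g|_\fl$, the graph of $L:\fn\to\fl$ is the $g$-orthogonal complement of $\fl$, and $(U_a)$ is an orthonormal basis for some $h\in\M(\fk)$. Put $\theta=\pi_\fl-L\pi_\fn$. For $U,U'\in\fn$ and $X,X'\in\fl$, define
\begin{equation}\label{NED}
\begin{aligned}
N(X,X')&=\theta[X,X']=\pi_\fl[X,X']-L\pi_\fn[X,X'],\\
E_aX&=\theta[U_a+LU_a,X]=[U_a,X]+N(LU_a,X),\\
D(U,U')&=\theta[U+LU,U'+LU']=dL(U,U')+N(LU,LU').
\end{aligned}
\end{equation}
These tensors do not depend on $b$. Taking norms and symmetric parts with respect to $h$ and $b$, set
\begin{align*}
\eta^2=\tfrac14|N|^2+\sum_a|\operatorname{sym}E_a|^2+\tfrac14|D|^2.
\end{align*}

\begin{lemma}
Let $(X_i)$ be a $b$-orthonormal basis of $\fl$. There is a smooth function $\chi(h,L)=O(|L|^2)$ such that
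\begin{align}\label{exact}
S(g)=S(h)+\chi(h,L)-\frac12\tr_bB-\eta^2-\frac12\sum_{a,i}\big|\pi_\fn[LU_a,X_i]\big|_h^2-\frac14\sum_{i,k}\big|\pi_\fn[X_i,X_k]\big|_h^2.
\end{align}
\end{lemma}

\begin{proof}
Put $\bar U_a=U_a+LU_a$. Evaluate~\eqref{scal} in the $g$-orthonormal basis $(\bar U_a,X_i)$, using $|\pi_\fm Y|_g^2=|\pi_\fn Y|_h^2+|\theta Y|_b^2$ and $|E_a|^2=2|\operatorname{sym}E_a|^2-\tr E_a^2$. This gives~\eqref{exact} with $S(h)+\chi$ replaced by
\begin{align*}
-\frac12\sum_a\big(B(\bar U_a,\bar U_a)-\tr E_a^2\big)-\frac14\sum_{a,a'}\big|\pi_\fn[U_a,U_{a'}]+\pi_\fn[LU_a,LU_{a'}]\big|_h^2.
\end{align*}
At $L=0$, the first bracket is the Killing form of $\fk$, so the expression equals $S(h)$. Its linear part in $L$ vanishes because $B(U_a,LU_a)=\tr(\ad U_a\,\pi_\fl\ad(LU_a)|_\fl)$.
\end{proof}

The following lemma is essentially due to Pulemotov and Ziller; see~\cite{PZ1} and the first main theorem of~\cite{PZ2}. We prove it in the form we need.

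\begin{lemma}\label{lem_limit}
Suppose $g_j\in\M$ and $g_j^{-1}\to h^{-1}$, where $h$ is a scalar product on a non-zero subspace $\fn\subset\fm$.
\begin{enumerate}
\item[(a)] If $S(g_j)$ is bounded below, then $\fk=\fh\oplus\fn$ is a subalgebra and $\limsup S(g_j)\le S(h)$.
\item[(b)] If $|\Ric g_j-\Theta|_{g_j}\to0$ for a fixed form $\Theta$, then (a) applies, $\Ric h=\Theta|_\fn$ and $S(g_j)\to S(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to a subsequence along which the eigenbases $(e_i)$ converge and all ratios $x_l/x_k$ converge in $[0,\infty]$. Let $I$ be the set of indices with $x_i$ bounded, and let $J$ be its complement. If $S(g_j)$ is bounded below, the terms $\gamma_{ikl}^2x_l/(x_ix_k)$ are bounded, and we may assume they have limits $a_{ikl}$. In particular, $\gamma_{ikl}\to0$ for $i,k\in I$ and $l\in J$, so $\fk$ is a subalgebra. In~\eqref{hLb} we have $h_j\to h$, $L_j\to0$ and $b_j^{-1}\to0$. Now (a) follows from~\eqref{exact}.

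In (b), taking traces gives $S(g_j)\to\tr_h\Theta$. Put $\varphi_l=0$ for $l\in I$. For $l\in J$, put $\varphi_l=3^{r(l)}$, where $r(l)$ is the number of $k$ with $\lim x_l/x_k>1$. The sum $\sum_l\varphi_l\Ric g_j(e_l,e_l)/x_l$ tends to $0$, so~\eqref{ric} yields
\begin{align*}
\sum_{i,k,l}(\varphi_l-\varphi_i-\varphi_k)a_{ikl}=0.
\end{align*}
The terms with $i,k\in I$ are non-negative. So are those with $i,k\in J$, since $a_{ikl}>0$ then forces $x_l/x_i$ and $x_l/x_k$ to tend to infinity. If $i\in I$ and $k\in J$, the term vanishes unless $l\in J$. These remaining terms combine into the expressions $(\varphi_l-\varphi_k)(a_{ikl}-a_{ilk})\ge0$. Such an expression is zero only if $x_l/x_k\to1$ or $a_{ikl}=a_{ilk}=0$. We conclude that, for $i\in I$ and $l\in J$,
\begin{align*}
\gamma_{ikl}^2x_l\to0\quad(k\in I),\qquad \gamma_{ikl}^2\Big(\frac{x_k}{x_l}+\frac{x_l}{x_k}-2\Big)\to0\quad(k\in J).
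\end{align*}
Take $i,i'\in I$ in~\eqref{ric}. The terms with exactly one of $k,l$ in $J$ tend to $0$. Those with $k,l\in J$ contribute $-\frac12\sum_{k,l\in J}\gamma_{ikl}\gamma_{i'kl}$ in the limit, which turns $B$ into the Killing form of $\fk$. Thus $\Theta|_\fn=\Ric h$, and $\tr_h\Theta=S(h)$.
\end{proof}

\subsection{The scalar curvature near a partial solution}\label{subsec_chart}

Fix a proper partial solution $p=(\fk,h_p)$ of level $c$.

\begin{lemma}\label{lem_chart}
The map
\begin{align*}
\fa\times\M(\fk)\times\mathcal C\times(S^2\fl)^H\to(S^2\fm)^H,\qquad (Z,h,L,P)\mapsto\Ad(e^Z)\Big(\sum_a(U_a+LU_a)^2+P\Big),
\end{align*}
where $(U_a)$ is $h$-orthonormal, is a diffeomorphism near $(0,h_p,0,0)$. There, its value is positive-definite exactly when $P$ is. If the value has rank $\dim\fn$ and its image spans a subalgebra together with $\fh$, then $P=0$ and $L=0$.
\end{lemma}

\begin{proof}
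Variations of $h$ and $P$ give the diagonal blocks of the differential. The mixed block is $(\dot L-d\dot Z)h_p^{-1}$, and $d$ maps $\fa$ isomorphically onto a complement of $\mathcal C$. This proves the first claim, and the second is clear. In the third, the rank condition gives $P=0$. The subalgebra condition is $D=0$, so $dL=O(|L|^2)$ by~\eqref{NED}. Lemma~\ref{lem_bochner} gives $L=0$.
\end{proof}

A metric $g$ with $g^{-1}$ near $h_p^{-1}$ thus has coordinates $x=(Z,h)$, $L$ and $b=P^{-1}$. We refine them as follows. Put $z=\Av b$, and choose a $K$-equivariant $A$ with $z(A\cdot,A\cdot)=Q$. Define $W$, $V$ and $\nu$ by
\begin{align*}
b(A\cdot,A\cdot)=Q((1+W)\cdot,\cdot),\qquad L=A(V+A^*L_p),\qquad \nu=A^{-1}\pi_\fl[A\cdot,A\cdot].
\end{align*}
Then $V\in\mathcal C$, and $W$ is a symmetric $H$-equivariant endomorphism of $\fl$ with zero $K$-average. If we take $A$ symmetric and positive, $(x,W,V,z)$ is a coordinate system. The formulas below hold for every choice of $A$. Write $\zeta=(W,V,A,\nu)$, and note that
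\begin{align}\label{base}
S(z)=-\frac12\sum_iB(AY_i,AY_i)-\frac14|\nu|^2.
\end{align}
With $(U_a)$ orthonormal for $h_p$, the quadratic form
\begin{align*}
q(W,V)=\frac14\sum_a\big|[\ad U_a,W]\big|^2+\frac14|dV|^2
\end{align*}
is positive-definite.

\begin{lemma}
For every invariant symmetric form $\Theta$ on $\fm$,
\begin{align}\label{expansion}
S(g)-\tr_g\Theta=S(h)-\tr_h\Theta_Z-q(W,V)+S(z)-c\tr_zT^p+\mathcal E(x,\Theta,\zeta).
\end{align}
Here $\mathcal E$ extends to a smooth function near $\zeta=0$ in which $A$ and $\nu$ are independent variables. As $(x,\Theta,\zeta)\to(x_p,cT,0)$,
\begin{align}\label{error}
\mathcal E=o(|\zeta|^2),\qquad \partial_\zeta\mathcal E=o(|\zeta|),\qquad \partial_x\mathcal E=O(|\zeta|^2).
\end{align}
\end{lemma}

\begin{proof}
Put $L'=V+A^*L_p$ and $\nu'=\nu-L'\pi_\fn[A\cdot,A\cdot]$. By~\eqref{NED},
\begin{align*}
A^{-1}N(A\cdot,A\cdot)=\nu',\qquad A^{-1}E_aA=\ad U_a+\nu'(L'U_a,\cdot),\qquad A^{-1}D=dL'+\nu'(L'\cdot,L'\cdot).
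\end{align*}
To compute $\eta$, we measure these tensors with $h$ and $Q((1+W)\cdot,\cdot)$. The symmetric part of $\ad U_a$ is then $-\frac12[\ad U_a,W]+O(|W|^2)$. Hence every term of~\eqref{exact} is smooth in $(x,\zeta)$, and so is $\tr_g\Theta$. With norms and $(U_a)$ referring to $h$, we find
\begin{align*}
S(g)&=S(h)-\frac14\sum_a\big|[\ad U_a,W]\big|^2-\frac14|dL'|^2+S(z)+O(|\zeta|^3),\\
\tr_g\Theta&=\tr_h\Theta_Z+2\sum_a\Theta_Z(U_a,AL'U_a)+\tr_z\Theta_Z+O(|\zeta|^3).
\end{align*}
Thus $\mathcal E=O(|\zeta|^2)$ for all $(x,\Theta)$. By~\eqref{square}, $\mathcal E(x_p,cT,\zeta)=O(|\zeta|^3)$. Taylor's theorem gives~\eqref{error}.
\end{proof}

The expansion is useful only when $\zeta$ is small. This is not automatic, as the eigenvalues of $b$ may grow at very different rates. We use a continuity argument in the spirit of Uhlenbeck's construction of Coulomb gauges~\cite{U}.

\begin{lemma}\label{lem_gauge}
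If $g_j^{-1}\to h_p^{-1}$ and $S(g_j)\to c$, then $\zeta_j\to0$.
\end{lemma}

\begin{proof}
We omit the index $j$. We have $x\to x_p$, $L\to0$ and $b^{-1}\to0$, so $\eta\to0$ by~\eqref{exact}. For $0\le s\le|L|$, put $b_s=(b^{-1}+sQ^{-1})^{-1}$, and let $\eta_s$ be $\eta$ computed with $b_s$.

We first show that $\eta_s\to0$ uniformly in $s$. The norm of $D$ decreases with $s$. For the other terms, use a $Q$-orthonormal eigenbasis of $b^{-1}$ with eigenvalues $y_i$. The entries of $N$ are bounded, and
\begin{align*}
\frac{(y_i+s)(y_k+s)}{y_l+s}\le\frac{y_iy_k}{y_l}+y_i+y_k+s.
\end{align*}
Hence $|N|_{b_s}^2\le|N|_b^2+o(1)$. For $E=E_a$, the entries of $2\operatorname{sym}E$ in the corresponding $b_s$-orthonormal basis have absolute values
\begin{align*}
\frac{|E_{ki}(y_i+s)+E_{ik}(y_k+s)|}{\sqrt{(y_i+s)(y_k+s)}}\le\frac{|E_{ki}y_i+E_{ik}y_k|}{\sqrt{y_iy_k}}+|E_{ki}+E_{ik}|.
\end{align*}
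The right-hand side is $O(\eta+|L|)$, which proves the claim.

Let $m(s)=|L|_{b_s}$, and consider those $s$ for which $m(s)\le1$. By~\eqref{NED}, the $b_s$-norms of $\pi_\fl[\cdot,\cdot]|_{\fl\times\fl}$, of $\operatorname{sym}(\ad U_a|_\fl)$ and of $dL$ tend to $0$ uniformly in these $s$. Every $k\in K$ is the exponential of a vector of bounded length, and $b_s$ is $H$-invariant. Therefore $\Ad(k)^*b_s=(1+o(1))b_s$ uniformly in $k$, and $\Av b_s=(1+o(1))b_s$. Let $A_s$ be the map $A$ associated with $\Av b_s$. Lemma~\ref{lem_bochner}, applied to $A_s^{-1}L\in\mathcal C$, gives
\begin{align*}
m(s)\le C|dL|_{b_s}=o(1).
\end{align*}
So for large $j$, the inequality $m(s)\le1$ implies $m(s)\le\frac12$. Since $m$ is continuous and $m(|L|)^2\le|L|$, all these estimates hold at $s=0$. They say that $\nu$, $W$ and $A^{-1}L$ tend to $0$. Finally, $A\to0$ because $b^{-1}\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_max}}

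Suppose $\alpha>0$, and choose $h_j\in\M_T(\fk_j)$ with $\fk_j\ne\fg$ and $S(h_j)\to\alpha$. Take $L=0$ and a large multiple of $Q$ for $b$ in~\eqref{exact}. This gives metrics $g_j$ with $g_j^{-1}-h_j^{-1}\to0$ and $S(g_j)\to\alpha$. By Lemma~\ref{lem_limit}(a), the supremum $\alpha$ is attained at some $(\fk,h)$. Varying $h$ and conjugating by $e^Z$ with $Z\in\fm^H$, we see that every such pair is a partial solution.

(a) Lemma~\ref{lem_limit}(a) shows that $\{S\ge a\}\subset\M_T$ is compact for $a>\alpha$. It suffices to find $g\in\M$ with $S(g)>\alpha\tr_gT$. If $\alpha=0$, take $g=Q|_\fm$. Otherwise, choose $z_0$ with $S(z_0)>\alpha\tr_{z_0}T^p$, and let $g$ have coordinates $(x_p,0,0,z_0/t)$. By~\eqref{expansion},
\begin{align*}
S(g)-\alpha\tr_gT=t\big(S(z_0)-\alpha\tr_{z_0}T^p\big)+o(t),
\end{align*}
which is positive for small $t>0$. At a maximiser, $c=S(g)>\alpha$.

(b) Suppose $g_j\in\M_T$ leaves every compact set and $S(g_j)\ge\alpha$. By Lemma~\ref{lem_limit}(a), along a subsequence $g_j^{-1}\to h_p^{-1}$ with $p$ apical, and $S(g_j)\to\alpha$. Lemma~\ref{lem_gauge} gives $\zeta\to0$. Since $S(h)\le\alpha\tr_hT_Z$, formula~\eqref{expansion} yields
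\begin{align*}
0\le-q(W,V)+S(z)-\alpha\tr_zT^p+o(|\zeta|^2).
\end{align*}
The quantity $S(z)-\alpha\tr_zT^p$ is at most $(\beta(p)-\alpha)\tr_zT^p$. By~\eqref{base}, it is also at most $C|A|^2-\frac14|\nu|^2$. A convex combination of these bounds is at most $-\delta(|A|^2+|\nu|^2)$ for some $\delta>0$. As $q$ is positive-definite and $\zeta\ne0$, this is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm_generic}}

Part~(b) is the case $\epsilon_j=0$ of the following result.

\begin{proposition}\label{prop_compact}
Suppose $T_j\to T$, $0\le\epsilon_j\to0$, and $g_j\in\M_{T_j}$ satisfies $\Ric g_j+\epsilon_jg_j=c_jT_j$. Along a subsequence, $g_j^{-1}\to h_p^{-1}$ for a partial solution $p$, and both $c_j$ and $S(g_j)$ tend to $c(p)$. Suppose $p$ is proper and $c(p)$ is not a level of $T^p$. Then, for large $j$, we have $\epsilon_j>0$ and $|\zeta_j|\le C\sqrt{\epsilon_j}$, and $\epsilon_jz_j$ lies in a compact set of metrics on $G/K$.
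\end{proposition}

\begin{proof}
The numbers $c_j=S(g_j)+\epsilon_j\dim M$ are bounded above. By Lemma~\ref{lem_apriori}, we may assume $c_j\to c>0$. Then $|\Ric g_j-cT|_{g_j}\to0$, and the first claim follows from Lemmas~\ref{lem_limit}(b) and~\ref{lem_apriori}.

Let $p$ be proper, and omit the index $j$. Lemma~\ref{lem_gauge} gives $\zeta\to0$. Lemma~\ref{lem_apriori} gives $\epsilon z\le CQ$, so $\epsilon\le C|A|^2$. The metric $g$ is critical for~\eqref{lagr}. We compute this functional from~\eqref{expansion} with $\Theta=c_jT_j$ and from
\begin{align}\label{det}
\log\det g^{-1}=\log\det h^{-1}+\log\det z^{-1}-\log\det(1+W).
\end{align}
We use three kinds of variations, estimating $\mathcal E$ by~\eqref{error}.

Varying $W$ and $V$, we obtain $|W|+|V|=o(|\zeta|)$. Next, replace $A$ by $A(1+sE)$ with $E$ a $K$-equivariant endomorphism, keeping $x$, $W$ and $V$ fixed. Then $\dot\zeta=O(|E||\zeta|)$, and therefore
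\begin{align}\label{base_eq}
|\Ric z+\epsilon z-cT^p|_z=o(|\zeta|^2).
\end{align}
Finally, replace $A$ by $\Ad(e^{sY})A$ with $Y\in\fl^K$. This leaves $\nu$, $S(z)$ and $\det z$ unchanged, so
\begin{align}\label{base_bal}
\tr_zT^p([Y,\cdot],\cdot)=o(|\zeta|^2).
\end{align}

Taking the trace in~\eqref{base_eq} and using~\eqref{base}, we find $|\nu|^2\le C|A|^2+o(|\zeta|^2)$. Hence $|\zeta|^2\le Ct$, where $t=\tr_zT^p$. Suppose $\epsilon/t\to0$ along a subsequence. The metrics $\bar z=tz$ then satisfy $\tr_{\bar z}T^p=1$ and $|\Ric\bar z-cT^p|_{\bar z}\to0$. Lemma~\ref{lem_limit}(b) on $G/K$ and~\eqref{base_bal} produce a partial solution for $T^p$ of level $c$. If there is none, it follows that $t\le C\epsilon$. Together with $\epsilon z\le CQ$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_generic}(a)]
We use induction on $\dim M$. The conditions defining regularity are semialgebraic, so the sets below are measurable. By Lemma~\ref{lem_chart}, the subalgebras that occur in partial solutions are covered by countably many families $\Ad(e^Z)\fk$ with $Z\in\fa$ small. Fix one family. Let $\mathcal Z$ be the set of triples $(T,Z,h)$ such that $p=(\fk,h)$ is a partial solution for $T_Z$.

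The equations defining $\mathcal Z$ say that $T_Z|_\fn=\Ric h/S(h)$ and impose $\dim\fa$ independent linear conditions on $T_Z|_{\fn\times\fl}$. They do not involve $T_Z|_\fl$. Thus $\mathcal Z$ is cut out transversally, and $\dim\mathcal Z=\dim\M$. The degenerate partial solutions are the critical points of the projection $\mathcal Z\to\M$. By Sard's theorem, almost every $T$ has none.

Suppose $\fk\ne\fg$. By induction, almost every tensor on $G/K$ is regular. A regular tensor has finitely many partial solutions. Indeed, those of a given rank form a semialgebraic set, which is discrete by Lemma~\ref{lem_chart} and non-degeneracy. Scaling a tensor scales its levels inversely. So, for a given $c$, almost every tensor on $G/K$ is regular and does not have $c$ as a level.

Now vary $T_Z|_\fl$, keeping $Z$, $h$ and the other blocks of $T_Z$ fixed. Then $c(p)$ is constant, and $T_Z|_\fl\mapsto(T_Z)^p$ is an affine submersion by~\eqref{induced}. By Fubini's theorem, the points of $\mathcal Z$ where the induced tensor is not regular or has level $c(p)$ form a null set. Its projection to $\M$ is null as well.
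\end{proof}

\subsection{Proof of Theorem~\ref{thm_morse}}

We have just seen that a regular tensor has finitely many partial solutions. By induction, it has finitely many cascades. For $\epsilon>0$, consider the function
\begin{align*}
f_\epsilon(g)=S(g)+\epsilon\log\det(g^{-1}T),\qquad g\in\M_T.
\end{align*}
The sets $\{f_\epsilon\ge a\}$ are compact, and the critical points of $f_\epsilon$ solve~\eqref{pert}. At these points, $f_\epsilon-S=O(\epsilon\log\epsilon)$ by Lemma~\ref{lem_apriori}. Proposition~\ref{prop_compact} shows that, for small $\epsilon$, both $f_\epsilon$ and $S$ are close there to the same level of $T$.

Let $\mathcal P(X,X')$ be the rational Poincar\'e polynomial of a pair, in the variable $\lambda$. Write $F\succeq F'$ if $F-F'$ is $1+\lambda$ times a polynomial with non-negative integer coefficients. We prove by induction on $\dim M$ that, if $a$ is not a level of $T$ and $\epsilon$ is small,
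\begin{align}\label{claim}
\sum_{c(\mathbf p)<a}\lambda^{\ind\mathbf p}\succeq\mathcal P(\M_T,\{f_\epsilon>a\}).
\end{align}

\smallskip\noindent\emph{Step 1: rescaling.}
Fix a proper partial solution $p$ of level $c$, and put $l=\dim\fl$. Extend $f_\epsilon$ to $\M$ as a scale-invariant function. Near $p$, we may then use the coordinates $(x,W,V,z)$ with $x\in\Sigma$. Using a chart of $\Sigma$ at $x_p$, substitute
\begin{align*}
x=x_p+\sqrt\epsilon\,\xi,\qquad (W,V)=\sqrt\epsilon\,(W',V'),\qquad z=w/\epsilon.
\end{align*}
By~\eqref{expansion} and~\eqref{det}, the functions $\hat f_\epsilon=(f_\epsilon-c-l\epsilon\log\epsilon)/\epsilon$ converge in $C^1$ on compact sets to
\begin{align*}
\hat f=\tfrac12\operatorname{Hess}_{x_p}S(\xi,\xi)-q(W',V')+\Phi(w),\qquad \Phi(w)=S(w)-c\tr_wT^p+\log\det(w^{-1}T^p)+\kappa,
\end{align*}
where $\kappa$ is a constant. After a linear change of variables,
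\begin{align*}
\hat f=\Phi(w)+|u|^2-|v|^2,\qquad u\in\mathbb R^{\ind p}.
\end{align*}
Consider critical points of $f_\epsilon$ that approach $p$ as $\epsilon\to0$. By Proposition~\ref{prop_compact}, their coordinates $(W',V',w)$ stay in a compact set. By~\eqref{error}, the equation $\partial_xf_\epsilon=0$ reads $\partial_xS(h)=O(\epsilon)$. Non-degeneracy gives $\xi\to0$. Hence, in the rescaled coordinates, these points accumulate only at critical points of $\hat f$.

\smallskip\noindent\emph{Step 2: the homology of the model.}
Let $\M'$ and $f'_\epsilon$ be the analogues of $\M_T$ and $f_\epsilon$ for $(G/K,T^p)$. Write $w=\bar w/r$ with $\bar w\in\M'$ and $r>0$. Then
\begin{align*}
\Phi=r\big(f'_{1/r}(\bar w)-c\big)+l\log r+\kappa,\qquad \partial_r\Phi=S(\bar w)-c+l/r.
\end{align*}
The critical points of $\Phi$ solve $\Ric w+w=cT^p$. They form a compact set: $w$ is bounded above by Lemma~\ref{lem_apriori}, and $r$ is bounded by Proposition~\ref{prop_compact} because $c$ is not a level of $T^p$.

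Choose $\delta>0$ so that $T^p$ has no level in $[c-3\delta,c+3\delta]$. Take $R$ large, and put $\Lambda=\delta R$. Then:
\begin{enumerate}
\item[(i)] every critical point of $\Phi$ has $r<R$ and $|\Phi|<\Lambda$;
\item[(ii)] $f'_{1/R}$ has no critical values in $[c-2\delta,c+2\delta]$;
\item[(iii)] at each critical point of $\Phi|_{\{r=R\}}$, either $\Phi>\Lambda$, or $\Phi<-\Lambda$ and $\partial_r\Phi<0$.
\end{enumerate}
For $\rho$ large, with $\rho^2>2\Lambda$, define the compact set
\begin{align*}
\mathcal N=\{r\le R,\ |u|\le\rho,\ \hat f\ge-2\Lambda\}.
\end{align*}
It plays the role of a Gromoll--Meyer neighbourhood~\cite{GM}. By (iii) and the size of $\rho$, the restrictions of $\hat f$ to $\{r=R\}$, to $\{|u|=\rho\}$ and to their intersection have no critical values in $[-\Lambda,\Lambda]$. Put $\mathcal N^\pm=\mathcal N\cap\{\hat f>\pm\Lambda\}$. We claim that
\begin{align}\label{model}
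\mathcal P(\mathcal N^-,\mathcal N^+)=\lambda^{\ind p}\,\mathcal P(\M',\{f'_{1/R}>c\}).
\end{align}

Let $\mathcal Y=\{w\mid r\le R\}$ and $\mathcal Y^+=\mathcal Y\cap\{\Phi>\Lambda\}$. The function $\Phi$ is concave in $r$. Its maximum $\psi(\bar w)$ over $0<r\le R$ is attained at $r(\bar w)=l/\max\{c-S(\bar w),l/R\}$. The function $\psi$ has a locally Lipschitz gradient and compact superlevel sets. By (i) and (iii), it has no critical values in $(-\infty,-\Lambda]$. Moving $r$ to $r(\bar w)$ and then following the gradient of $\psi$, we deform any compact subset of $\mathcal Y$ into $\{\Phi>-\Lambda\}$ without decreasing $\Phi$.

Combine this deformation with shrinking $v$ to $0$ and dilating $u$ within the disc $\mathbb D=\{|u|\le\rho\}$, stopping each point when it reaches $\partial\mathbb D$. These deformations preserve the four spaces in the inclusion
\begin{align*}
(\mathcal N^-,\mathcal N^+)\subset(\mathcal Y,\mathcal Y^+)\times(\mathbb D,\mathbb D\setminus\{0\})\times\{\text{all }v\}.
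\end{align*}
They carry any compact subset of either space on the right into the corresponding space on the left. So the inclusion is a homology isomorphism, and $\mathcal P(\mathcal N^-,\mathcal N^+)=\lambda^{\ind p}\mathcal P(\mathcal Y,\mathcal Y^+)$.

The pair $(\mathcal Y,\mathcal Y^+)$ is homotopy equivalent to $(\M',\{\psi>\Lambda\})$. If $r(\bar w)<R$, then $\psi(\bar w)\le l\log R+\kappa<\Lambda$. Therefore
\begin{align*}
\{\psi>\Lambda\}=\{f'_{1/R}>c+\delta-(l\log R+\kappa)/R\},
\end{align*}
and~\eqref{model} follows from (ii).

\smallskip\noindent\emph{Step 3: localisation.}
We may use the same $\delta$ and $R$ for all $p$. To each pair $(c,l)$ arising from a partial solution, proper or not, assign the \emph{window}
\begin{align*}
[a_-,a_+],\qquad a_\pm=c+l\epsilon\log\epsilon\pm\epsilon\Lambda.
\end{align*}
For $R$ large and then $\epsilon$ small, the windows are disjoint. By Step~1 and Proposition~\ref{prop_compact}, their interiors contain all the critical values of $f_\epsilon$. We show that
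\begin{align}\label{window}
\sum_{\mathbf p}\lambda^{\ind\mathbf p}\succeq\mathcal P(\{f_\epsilon>a_-\},\{f_\epsilon>a_+\}),
\end{align}
where the sum is over the cascades whose first term has the given $(c,l)$.

If $l=0$, the critical points in the window are perturbations of the non-degenerate solutions of level $c$. Then~\eqref{window} is the usual Morse inequality.

If $l>0$, these critical points lie in the interiors of the sets $\mathcal N$ attached to the relevant $p$. The sets are disjoint in $\M_T$, since they shrink to the distinct points $h_p^{-1}$. By $C^1$ convergence, the restrictions of $f_\epsilon$ to their faces have no critical values in the window, and the face $\{\hat f=-2\Lambda\}$ lies below it. So $f_\epsilon$ has a gradient-like vector field on $f_\epsilon^{-1}[a_-,a_+]$ that is tangent to these faces. Outside the sets $\mathcal N$, its flow carries every point across the window. By excision, the homology in~\eqref{window} is the direct sum of the homologies of the pairs
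\begin{align*}
\big(\mathcal N\cap\{\hat f_\epsilon>-\Lambda\},\ \mathcal N\cap\{\hat f_\epsilon>\Lambda\}\big).
\end{align*}
The numbers $\pm\Lambda$ are regular values of $\hat f$ on $\mathcal N$ and on its faces, so we may replace $\hat f_\epsilon$ by $\hat f$ here. The cascades starting with $p$ are obtained by appending to $p$ a cascade for $T^p$ of level less than $c$. Thus~\eqref{window} follows from~\eqref{model} and the induction hypothesis on $G/K$.

Sum~\eqref{window} over the windows below $a$. The exact sequences of triples give~\eqref{claim}, which completes the induction.

\smallskip\noindent\emph{Step 4: the pairing.}
Order the windows from the top down. The sets $\{f_\epsilon>a_-\}$ form a filtration $\emptyset=X_0\subset X_1\subset\cdots$ whose last term is homotopy equivalent to $\M_T$, hence contractible. By~\eqref{window}, we can remove pairs with consecutive indices from the cascades of the $i$th window so that the rest correspond to a graded basis of $H_*(X_i,X_{i-1})$.

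By the exact sequence of $(X_i,X_{i-1})$, each remaining cascade of index $k$ may be counted as either creating a class of degree $k$ or killing a class of degree $k-1$ in $X_{i-1}$. Pair each cascade of the second kind with an earlier unpaired cascade of the first kind and of index $k-1$. Exactly one cascade is left at the end, and it has index $0$. The map $H_0(X_{i-1})\to H_0(X_i)$ is non-zero whenever $X_{i-1}\ne\emptyset$, so we may take this cascade from the first non-empty $X_i$. That window contains $\max f_\epsilon$, which tends to $\sup S$ as $\epsilon\to0$. Hence its level is $\sup S$.\qed

\section{Ledger--Obata spaces}\label{sec_LO}

Let $M=F^3/\operatorname{diag}F$, where $F$ is a compact connected simple Lie group of dimension $n$. Such spaces also serve as examples in~\cite{PZ1}. We have $\fm\cong\ff\otimes E$ with $E=\mathbb R^3/\mathbb R(1,1,1)$. Let $Q_\ff$ be minus the Killing form of $\ff$. The tensor $T$ is the product of $Q_\ff$ and a scalar product on $E$. The images $e_1,e_2,e_3\in E$ of the standard basis vectors sum to zero, so they are the sides of a Euclidean triangle. Assume their lengths satisfy $a_1\le a_2\le a_3$, and let $\sigma$ be the altitude onto the first side.

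\begin{theorem}\label{thm_LO}
If $\sigma<a_1$, then $S$ attains its supremum on $\M_T$. If $\sigma\ge a_1$, then~\eqref{PRC} has a solution only when the triangle is right isosceles.
\end{theorem}

\begin{proof}
The intermediate subalgebras correspond to the two-dimensional unital subalgebras of $\mathbb R^3$. They are $\fh\oplus(\ff\otimes e_i)$. Each fibre and each base is the symmetric space $F$, with Ricci tensor $\frac14Q_\ff$. The three proper partial solutions have levels $1/(4a_i^2)$, so the first one, $p$, is apical.

Write $\fl=\ff\otimes e$ with $e\equiv e_2$ modulo $e_1$. Let $h_p^{-1}=yQ_\ff^{-1}\otimes e_1^2$ and $z^{-1}=Q_\ff^{-1}\otimes e^2$, so that $S(z)=n/4$. The map $AL$ in~\eqref{square} has the form $X\otimes e_1\mapsto(s/y)X\otimes e$ with $s\in\mathbb R$. The first factor of $F^3$ acts trivially on $\fl$, whence $\frac14|dL|^2=ns^2/4=\alpha na_1^2s^2$. The left-hand side of~\eqref{square} is therefore $\alpha n|e+se_1|^2$. Minimising over $s$, we get $\tr_zT^p=n\sigma^2$ and $\beta(p)=1/(4\sigma^2)$. Theorem~\ref{thm_max} gives the first claim.

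Every $g\in\M$ has the form $g^{-1}=Q_\ff^{-1}\otimes\sum_iy_ie_i^2$ with $\Delta=y_1y_2+y_2y_3+y_3y_1>0$. If all $y_i>0$, it is normal homogeneous. Its Ricci tensor is then $-\frac14B$ plus half the Casimir term of the isotropy representation~\cite{WZ}. With $x=\sum_iy_i^{-1}$, this gives
\begin{align*}
S(g)=\frac n4\Big(\sum_iy_i-\frac3x\Big)+\frac nx=\frac n4\Big(y_1+y_2+y_3+\frac{y_1y_2y_3}\Delta\Big).
\end{align*}
By analyticity, the last expression is valid on all of $\M$. Let $g$ solve~\eqref{PRC}, and scale $T$ so that $c=\frac14$. Differentiating, we obtain $a_i^2=1+u_i^2$, where $u_1=y_2y_3/\Delta$ and cyclically. Since $u_1+u_2+u_3=1$, Heron's formula yields
\begin{align*}
(a_1\sigma)^2=1-2u_1u_2u_3=1-2(y_1y_2y_3)^2/\Delta^3.
\end{align*}
If no $y_i$ vanishes, then $a_1\sigma<1\le a_1^2$. Otherwise $(a_1^2,a_2^2,a_3^2)=(1,1,2)$.
\end{proof}

\begin{remark}
For every choice of $Q$, the vector $e$ joins an interior point of the first side to the opposite vertex. For $Q=-B$, it is the median. The condition of~\cite{PZ1} reads $|e|<a_1$, and it fails for every obtuse triangle and every $Q$. Theorem~\ref{thm_LO} applies to an open set of obtuse triangles, such as the one with sides $5$, $6$ and $10$.
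\end{remark}

\section{Generalised flag manifolds}\label{sec_flag}

Let $M$ be a generalised flag manifold of a simple group with $b_2(M)=1$, and take $Q=-B$. There is a grading $\fg^{\mathbb C}=\bigoplus_{|i|\le s}\fg_i$ with $\fg_0=\fh^{\mathbb C}$ and $s\le6$. By~\cite{K}, the $H$-modules $\fg_i$ with $i\ne0$ are irreducible and inequivalent, and $[\fg_i,\fg_k]=\fg_{i+k}$ whenever $i$, $k$ and $i+k$ are non-zero degrees. Let $\fm_i=\fg\cap(\fg_i\oplus\fg_{-i})$, and write $T=\sum_iT_iQ|_{\fm_i}$. The subalgebras properly containing $\fh$ are
\begin{align*}
\fk_q=\fh\oplus\bigoplus_{q\mid i}\fm_i,\qquad q=1,\dots,s.
\end{align*}
For $s=3,4$, mountain-pass solutions were found in~\cite{PZ2}. The next result also covers the two quotients of $E_8$ with $s=5,6$. We write $\mu$ for the M\"obius function.

\begin{theorem}
Suppose $s\ge3$. There is $C>0$ such that~\eqref{PRC} is solvable whenever $T_1>C\max_{i\ge2}T_i$. For almost every such $T$,
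\begin{align*}
\sum_g(-1)^{\ind g}=\sum_{q=1}^s\mu(q)=\begin{cases}-1,&s=3,4,6,\\-2,&s=5.\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
The summands are inequivalent, so all induced tensors are averages of $T$. A step of a cascade is simply a solution for the averaged tensor on some $K'/K$. If $K'\ne G$, its level is at least $c_0/\max_{i\ge2}T_i$ by Lemma~\ref{lem_apriori}.

We claim that the level is at most $C'/T_1$ if $K'=G$. It suffices to show that the positive-definite Ricci tensors on $G/K$ form a bounded set. The summands of $G/K$ are inequivalent, so~\eqref{ric} holds in a fixed basis. Order it so that $x_1\le x_2\le\cdots$. For $i<k<l$ with $\gamma_{ikl}\ne0$, put $\delta=(x_l-x_k)/x_i$. The fractions this triple contributes to the $i$th, $k$th and $l$th diagonal entries of~\eqref{ric} are at most $0$, $-\delta$ and $\delta(2+\delta)$, respectively. Positivity of the $k$th entry therefore bounds $\delta$ in terms of the triples with a smaller middle index. By induction on $k$, all the numbers $\delta$ are bounded, and so is the Ricci tensor.

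Choose $C=C'/c_0$. The last inequality between levels in the definition of a cascade is now automatic. A cascade on $G/K$ thus consists of a cascade on some $K'/K$ with $K\le K'<G$, empty if $K'=K$, followed by a solution on $G/K'$. For almost every $T$, the averaged tensors on all these spaces are regular. Let $n(K')$ be the signed number of solutions on $G/K'$. Applying~\eqref{degree} to $G/K$ and to each $K'/K$, we obtain
\begin{align*}
\sum_{K\le K'<G}n(K')=1.
\end{align*}
For $K=K_q$ with $q\ge2$, the sum runs over the divisors of $q$ other than $1$. Hence $n(K_q)=-\mu(q)$. Taking $K=H$ gives the formula.

An arbitrary $T$ with $T_1>C\max_{i\ge2}T_i$ is therefore a limit of tensors for which~\eqref{PRC} is solvable. Proposition~\ref{prop_compact} gives a partial solution for $T$ of level at most $C'/T_1$. By the first paragraph, it cannot be proper.
\end{proof}

\begin{example}\label{ex_G2}
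A maximum may exist in case~(b) of Theorem~\ref{thm_max}; compare the bifurcations described in~\cite{PZ2}. Let $M=G_2/U(2)$ with $s=3$. The subalgebras $\fk_2$ and $\fk_3$ carry one partial solution each, and both bases are isotropy irreducible. The data in~\cite[Example~5.1]{P20} give
\begin{align*}
c(p_2)=\frac1{12T_2},\qquad\beta(p_2)=\frac1{T_1+T_3},\qquad c(p_3)=\frac3{8T_3},\qquad\beta(p_3)=\frac5{8T_1+4T_2}.
\end{align*}
For $(T_1,T_2,T_3)=(29,4,18)$, both levels equal $\frac1{48}$, and $\beta(p_3)<\frac1{48}<\beta(p_2)$. Hence $\sup S>\frac1{48}$. Increase $T_2$ slightly. Then $\alpha=\frac1{48}$, only $p_3$ is apical, and $\beta(p_3)<\alpha$. Yet $\sup S>\alpha$ still holds, so the supremum is attained.
\end{example}

\end{document}
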